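\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{D_{\mathrm{tr}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fD}{\mathfrak D}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{Approximating the Trace Distance Between\\ Quantum Gibbs States at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

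\begin{abstract}
We consider the trace distance between the Gibbs states of two given local Hamiltonians of bounded degree on $n$ qubits.
At every fixed temperature, a classical algorithm approximates this distance within a factor $1\pm\varepsilon$ in time $f(\varepsilon)\poly(n)$ from the outcomes of random single-qubit measurements on the two states.
The Hamiltonians need not commute, no decay of correlations is assumed, and the distance may be exponentially small.
With known samplers, this yields entirely classical approximation schemes for spin chains at every temperature and for all bounded-degree systems at high temperature.
We also show that single-qubit measurements achieve a constant fraction of the optimal bias between any two such states.

The proof constructs a nearly optimal measurement from boundedly many sums of local operators.
A sum rule shows that the large fluctuations of the difference of the Hamiltonians behave classically.
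The remaining part of the optimal measurement is expressed through real-time evolution, which is then replaced by finitely many nested commutators.
\end{abstract}

\section{Introduction}

Suppose that two Hamiltonians are proposed for the same system in thermal equilibrium.
How well could an experiment tell them apart?
If their Gibbs states are $\rho$ and $\sigma$, the answer is the trace distance
\[
 \D(\rho,\sigma)=\frac12\norm{\sigma-\rho}_1=\frac12\max_{-I\le S\le I}\Tr S(\sigma-\rho).
\]
The Hamiltonians have short descriptions, but the maximum is over observables of dimension $2^n$.

He, Myrisiotis, Nie, and Wan \cite{HMNW} studied this question without interactions.
They approximate the distance between two product states within a factor $4.73$ and ask for a $(1+\varepsilon)$-approximation.
More broadly, they ask whether noncommutativity and collective measurements obstruct efficient approximation.
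In the classical theory, product distributions were a first step toward graphical models.
For a broad class of spin systems, relative approximation of total variation distance is now known to reduce to sampling and counting \cite{FLY}.

We prove a quantum counterpart of that reduction.
Our states are
\[
 \rho=\frac{e^{H}}{\Tr e^{H}},\qquad \sigma=\frac{e^{K}}{\Tr e^{K}},\qquad
 H=\sum_a h_aP_a,\qquad K=\sum_a h'_aP_a ,
\]
where the sign and the inverse temperature are absorbed in the coefficients.
The $P_a$ are distinct nonidentity Pauli strings.
Each acts on at most $k$ qubits, each qubit is acted on by at most $d$ of them, and $|h_a|,|h'_a|\le\beta$.
The constants $k,d,\beta$ are fixed but arbitrary.

The classical reduction averages a function of the likelihood ratio over samples.
Here there is no scalar likelihood ratio, and measuring the qubits separately generally decreases the distance.
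The method of \cite{HMNW} relies on independence between sites.
A Gibbs state can instead be critical or have long-range order, and a rare phase can account for much of a small distance.

\subsection{Our Results}

A \emph{Pauli sample} of a state is obtained by measuring every qubit in an independent, uniformly random Pauli basis and recording the bases and outcomes.
Let $B$ bound the bit length of the rational coefficients.

\begin{theorem}[Informal statement of the main theorem]\label{thm:i1}
Given $H$, $K$, and $f(\varepsilon)n^2\log(2n)$ Pauli samples of each state, a classical algorithm running in time $f(\varepsilon)\poly(n,B)$ outputs, with probability at least $0.9$, a number $\widehat D$ with
\[
 (1-\varepsilon)\D(\rho,\sigma)\le\widehat D\le(1+\varepsilon)\D(\rho,\sigma).
\]
\end{theorem}

The algorithm is not given the partition functions.
Its samples may come from an experiment, a quantum Gibbs sampler, or a classical simulation.

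\begin{theorem}[Informal statement for classical algorithms]\label{thm:i2}
The trace distance has a classical randomized polynomial-time approximation scheme, with no access to the states, for spin chains at every fixed temperature and for all bounded-degree Hamiltonians above a constant temperature.
\end{theorem}

For general states, local measurements can lose a factor exponential in $n$, a phenomenon called data hiding \cite{DLT}.
It does not occur in our setting.

\begin{theorem}[Informal statement on data hiding]\label{thm:i3}
The total variation distance between the Pauli samples of $\rho$ and of $\sigma$ is at least $c\,\D(\rho,\sigma)$, where $c>0$ depends only on $k,d,\beta$.
\end{theorem}

The function $f$ is computable and depends on $k,d,\beta$.
The proof gives a very large bound for it, so the schemes are not fully polynomial.
Also, bounded $\beta$ excludes singular states.
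Thus, among the inputs of \cite{HMNW}, our theorem covers qubit factors with eigenvalues bounded below, but not arbitrary factors.

\subsection{Technical Overview}

Let $r=\norm{h'-h}_2$ and $X=(\log\sigma-\log\rho)/r$.
Up to a scalar, $X$ is a sum of local terms whose squared coefficients add up to one.
Its fluctuations can be as large as $\sqrt n$.
However, the commutator of two such sums has bounded operator norm, because only overlapping terms contribute.
We use this fact in place of decay of correlations.

\paragraph{Removing the large fluctuations.}
A sum rule bounds the failure of $X$ to commute with a Gibbs state by a double commutator.
It follows that measuring the sign of $X$ is optimal up to an additive error $O(r)$.
We also prove that the distance is at least $c\min\{r,1\}$.
The remaining task is to reduce the error from $O(r)$ to $\varepsilon r$, and only the part of the spectrum where $X$ is bounded matters for this.

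\paragraph{Finding the measurement on the bounded part.}
This part of $(\sigma-\rho)/r$ is close to $G\tau$.
Here $\tau$ is an intermediate Gibbs operator, and $G$ is a bounded operator built from the time evolution $X(t)$.
We cut the energy axis into windows with a random offset and approximate the sign of $G\tau$ in each window.
Averaging over the offset leaves a polynomial in time translates of $G$.
Analytic continuation then replaces $X(t)$ by a linear combination of boundedly many of its derivatives at zero, each a sum of local operators.

\paragraph{Evaluating the measurement.}
The resulting observables act on all qubits.
Nevertheless, their classical-shadow estimators are bounded independently of $n$ and can be approximated quickly.
A uniform error $\varepsilon$ in an estimator changes the estimated bias by at most $\varepsilon\norm{\sigma-\rho}_1$, which is a relative error.

\subsection{Related Works}

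\paragraph{Classical distributions.}
Relative approximation of total variation distance is known for product distributions \cite{FGJW,FLL} and for Bayes nets with tractable inference \cite{BGMMPV}.
The closest classical result is the reduction of Feng, Liu, and Yang \cite{FLY} for spin systems.

\paragraph{Quantum states.}
For states prepared by general circuits the problem is $\mathsf{QSZK}$-hard \cite{Wat}.
General estimators have additive error and a cost that grows with the rank or dimension \cite{WZ,CGW}.
Bounds on the distance between Gibbs states are used in learning and certification \cite{Blu}.
We know of no earlier relative approximation scheme for noncommuting interacting states.
Our separation of large and bounded fluctuations was suggested by the head--tail decomposition in \cite{HMNW}.

\paragraph{Hamiltonian learning.}
Lemma~\ref{lem:var} includes strong convexity of the log-partition function with a constant independent of $n$.
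Strong convexity was proved with a constant of order $1/n$ at all temperatures in \cite{AAKS}, and with a uniform constant at high temperature in \cite{HKT}.
The idea of testing the Kubo--Martin--Schwinger (KMS) identity on Gaussian-filtered local operators appears in \cite{CAN}.

\paragraph{Analytic methods.}
We use quantum belief propagation \cite{Has}, double-commutator estimates of Falk--Bruch type \cite{DLS}, Lieb--Robinson bounds \cite{LR,HK}, and classical shadows \cite{HKP}.
Continuation of real-time dynamics by a conformal map is used in \cite{WA}.
Section~\ref{sec:core} is a quantitative form of a principle from the theory of quantum sufficiency: an algebra invariant under the modular flow and containing the cocycles retains all statistical information \cite{Petz,GJ}.

\subsection{Organization}
Section~\ref{sec:pre} collects the basic estimates, with proofs in Appendix~\ref{app}.
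Section~\ref{sec:alg} proves Theorem~\ref{thm:i1}.
Section~\ref{sec:cons} derives Theorems~\ref{thm:i2} and~\ref{thm:i3}, and Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Gibbs States and Pauli Samples}

The letters $c,C$ denote positive constants that depend only on $k,d,\beta$, with further dependence shown by subscripts.
All constants in the paper are computable from the parameters on which they depend.
We write $\norm\cdot$ for the operator norm, $\norm\cdot_p$ for Schatten norms, and $\re A=(A+A^*)/2$.
A \emph{test} is a Hermitian contraction, and $\clip(u)=\max\{-1,\min\{1,u\}\}$.
Our Fourier convention is $\phi(\lambda)=\int\widehat\phi(t)e^{it\lambda}\,dt$.

Assume $h\ne h'$, and put $r=\norm{h'-h}_2$ and $x=(h'-h)/r$.
Then
\[
 X=\frac{\log\sigma-\log\rho}{r}=\mu I+\sum_ax_aP_a,\qquad \norm x_2=1,\qquad |\mu|\le\norm x_1\le\sqrt{dn}.
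\]
For $s\in[0,1]$ define
\[
 H_s=\log\rho+srX,\qquad \rho_s=e^{H_s},\qquad \xi_s=\rho_s^{1/2},\qquad \omega_s(A)=\Tr\rho_sA .
\]
The convex function $\psi(s)=\log\Tr\rho_s$ vanishes at $0$ and $1$, so $\norm{\xi_s}_2\le1$.
When $s$ is fixed, we write
\[
 A(z)=e^{izH_s}Ae^{-izH_s},\qquad X_0=X,\qquad X_{j+1}=i[H_s,X_j].
\]
Thus $X_j$ is the $j$th derivative of $X(t)$ at zero.

A Pauli sample is a string $z$ of $n$ single-qubit Pauli eigenstates.
Its POVM element and its classical shadow are
\[
 M_z=3^{-n}\bigotimes_i\proj{z_i},\qquad \widehat z=\bigotimes_i\bigl(3\proj{z_i}-I\bigr).
\]
Checking on single-qubit Pauli matrices gives, for every operator $A$,
\begin{equation}\label{eq:shadow}
 A=\sum_z\Tr(M_zA)\,\widehat z=\sum_z\Tr(A\widehat z)\,M_z .
\end{equation}

\subsection{Linear Response and the Sum Rule}

Let $\cR_s(Y)=\int_0^1\rho_s^uY\rho_s^{1-u}\,du$.
Duhamel's formula gives
\begin{equation}\label{eq:Delta}
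 \Delta:=\frac{\sigma-\rho}{r}=\int_0^1\cR_s(X)\,ds .
\end{equation}
Put $\varphi(\lambda)=\tanh(\lambda/2)/(\lambda/2)$.
Its transform $\widehat\varphi(t)=\frac2\pi\log\coth(\pi|t|/2)$ is a probability density with exponential tails \cite{Has,AAKS}.
For Hermitian $Y$, comparing entries in an eigenbasis of $H_s$ gives
\begin{equation}\label{eq:qbp}
 \cR_s(Y)=\re\bigl(\Phi_s(Y)\rho_s\bigr),\qquad \Phi_s(Y)=\int\widehat\varphi(t)Y(t)\,dt .
\end{equation}
Define $\cE_s(Y)=\omega_s([Y,[Y,H_s]])$.

\begin{lemma}[Sum rule]\label{lem:sum}
The function $\sqrt{\cE_s}$ is a seminorm on Hermitian operators.
For Hermitian $Y,Y'$ and $w\ge2$,
\begin{align}
 \norm{[Y,\xi_s]}_2\le\sqrt{\cE_s(Y)},\qquad\norm{\cR_s(Y)-\re(Y\rho_s)}_1&\le\sqrt{\cE_s(Y)},\label{eq:s1}\\
 \norm{\cR_s(Y)}_1&\le\omega_s(|Y|)+2\sqrt{\cE_s(Y)},\label{eq:s2}\\
 |\Tr Y'\cR_s(Y)-\re\omega_s(Y'Y)|&\le\sqrt{\cE_s(Y)\cE_s(Y')},\label{eq:s3}\\
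 \Tr Y\cR_s(Y)&\ge\varphi(w)\bigl(\omega_s(Y^2)-\cE_s(Y)/w\bigr)_+ .\label{eq:s4}
\end{align}
\end{lemma}

\subsection{Locality Estimates}

Call two qubits adjacent if some $P_a$ acts on both.
This graph has degree at most $kd$.
Set $\alpha=\log(2kd)$.
The Lieb--Robinson bound \cite{LR,HK}, applied to single-qubit operators and extended by the Leibniz rule, gives a constant $v$ such that
\begin{equation}\label{eq:LR}
 \norm{[Q(t),Q']}\le C\,|Q|\,|Q'|\,e^{v|t|-\alpha\dist(Q,Q')}
\end{equation}
for real $t$ and Pauli strings $Q,Q'$ of weights $|Q|,|Q'|$.
The symmetric matrix $e^{-\alpha\dist}$, indexed by qubits or by the strings $P_a$, has row sums at most $C$.
It therefore has norm at most $C$ on $\ell_2$.

\begin{lemma}[Commutator bounds]\label{lem:comm}
The operator $Q=[X,[X,H_s]]$ satisfies $\norm Q,\norm{[X,Q]}\le C$.
Moreover,
\[
 \norm{[X_j(t),X_l]}\le C^{j+l+1}j!\,l!\,e^{v|t|}\quad(j,l\ge0),\qquad \norm{X_j(t)\xi_s}_2\le C^jj!\quad(j\ge1).
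\]
\end{lemma}

For $q\ge1$ define the seminorm
\[
 \norm E_{(q)}=\norm{E\xi_s}_2+\sup_{|t|\le q}\norm{[E,X(t)]}.
\]
Lemma~\ref{lem:comm} implies
\begin{equation}\label{eq:der}
 \norm{X_j(t)}_{(q)}\le C_q\,C^jj!\qquad(j\ge1,\ |t|\le2q).
\end{equation}

\begin{lemma}[Finitely many derivatives suffice]\label{lem:poly}
For $q\ge1$ and $\eta>0$ there are $J$ and bounded real functions $c_1,\dots,c_J$ on $[-q,q]$, independent of the instance and of $s$, such that
\[
 \Bigl\|X(t)-X-\sum_{j=1}^Jc_j(t)X_j\Bigr\|_{(q)}\le\eta\qquad(|t|\le q).
\]
\end{lemma}

\begin{lemma}[Local faithfulness]\label{lem:faith}
Every marginal of $\rho_s/\Tr\rho_s$ on at most $kd$ qubits is at least $cI$.
\end{lemma}

\section{A Relative Approximation Scheme}\label{sec:alg}

Let $g(u)=\int_0^u(\sin t/t)^2\,dt$.
This function is entire, and on the real line it is bounded and strictly increasing.
Its derivative is the characteristic function of a distribution on $[-2,2]$.
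Hence $|g^{(j)}|\le2^{j+1}$ on $\mathbb R$, and $\norm{g(A)-g(A')}\le\norm{A-A'}$ for Hermitian $A,A'$.

An \emph{expression} in the variables $\mathsf x_0,\dots,\mathsf x_J$ is a polynomial, with coefficients in $\mathbb Q+i\mathbb Q$, in the noncommuting letters
\[
 g(\mathsf x_0)\qquad\text{and}\qquad\exp\Bigl(i\sum_{j=0}^Jy_j\mathsf x_j\Bigr),\quad y\in\mathbb Q^{J+1}.
\]
The algorithm rests on the following theorem, whose list does not depend on $n$.

\begin{theorem}[A finite list of tests]\label{thm:list}
For every $\varepsilon\in(0,1)$ one can compute $J$ and a finite list $\mathcal L$ of expressions with two properties.
Every member of $\mathcal L$ is a test on all Hermitian arguments.
For every instance, some $S\in\mathcal L$ and some $s\in[0,1]$ satisfy
\[
 \Tr S(X_0,\dots,X_J)(\sigma-\rho)\ge(1-\varepsilon)\norm{\sigma-\rho}_1 .
\]
\end{theorem}

\paragraph{Algorithm construction.}\mbox{}

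\noindent\underline{\textit{Step 1: zero detection.}}
If $h=h'$, return zero.
Otherwise compute $r$ and $x$.

\smallskip\noindent\underline{\textit{Step 2: candidate tests.}}
The operators $X_j$ are determined by the input, by $s$, and by the unknown scalar $\mu$.
Form one candidate for each $S\in\mathcal L$ and each value of $(s,\mu)$ in a grid in $[0,1]\times[-\sqrt{dn},\sqrt{dn}]$.

\smallskip\noindent\underline{\textit{Step 3: biases.}}
For each candidate, use the estimator $\widetilde F$ of Lemma~\ref{lem:est}.
Estimate its bias by the difference between the empirical means of $\widetilde F$ under $\sigma$ and $\rho$.
If $r$ is very small, use the response formula \eqref{eq:cov} instead.

\smallskip\noindent\underline{\textit{Step 4: assembly.}}
Return half of the largest estimated bias.

\paragraph{Analysis roadmap.}
Section~\ref{sec:split} splits $X$ into a bounded core and a tail, and Section~\ref{sec:low} bounds the distance from below.
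Section~\ref{sec:core} constructs a test for the core.
Section~\ref{sec:list} adds the tail and proves Theorem~\ref{thm:list}.
The last two subsections analyze the estimators and the algorithm.

\subsection{The Core and the Tail}\label{sec:split}

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
For $L\ge1$ define
\[
 U_L=X\chi(X/L),\quad V_L=X-U_L,\quad p_s(L)=\omega_s(\mathbf 1_{|X|>L}),\quad m=\int_0^1\omega_s(|X|)\,ds .
\]
Write $\gamma(u)=u\chi(u)$, so that $U_L=L\gamma(X/L)$, and put
\[
 \fD(A)=\int\widehat{\gamma'}(t)\int_0^1e^{iutX/L}Ae^{i(1-u)tX/L}\,du\,dt .
\]
This map commutes with multiplication by functions of $X$ on either side.
Duhamel's formula and the bound $\norm{e^{i\theta X}Ae^{-i\theta X}-A}\le|\theta|\norm{[X,A]}$ give
\begin{equation}\label{eq:dd}
 [A,U_L]=\fD([A,X]),\quad\norm{\fD(A)}\le C\norm A,\quad\norm{\fD(A)-A\gamma'(X/L)}\le\frac CL\norm{[X,A]}.
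\end{equation}

\begin{lemma}\label{lem:tail}
We have $\cE_s(X),\cE_s(U_L)\le C\omega_s(I)$ and
\[
 \int_0^1\sqrt{\cE_s(V_L)}\,ds\le C\Bigl(\frac{1+m}{L}\Bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be as in Lemma~\ref{lem:comm}.
The first claim follows from $[U_L,[U_L,H_s]]=\fD^2(Q)$.
Likewise, in operator norm,
\[
 [V_L,[V_L,H_s]]=(1-\fD)^2(Q)=Q\bigl(1-\gamma'(X/L)\bigr)^2+O(1/L).
\]
Since $\gamma'=1$ on $[-1,1]$, Cauchy--Schwarz gives $\cE_s(V_L)\le C(\sqrt{p_s(L)}+1/L)$.
Now use $\int p_s(L)\,ds\le m/L$ and Jensen's inequality.
\end{proof}

\subsection{Lower Bounds on the Distance}\label{sec:low}

\begin{lemma}\label{lem:var}
There is $c_0>0$ such that, if $L\ge1/c_0$ and $p_s(L)\le c_0\,\omega_s(I)$, then
\[
 \Tr U_L\cR_s(U_L)\ge c\,\omega_s(I).
\]
Moreover, $\psi''(s)\ge cr^2$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\omega=\omega_s/\omega_s(I)$, and let $\Sigma_j$ range over the $3n$ single-qubit Pauli matrices.
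Put $D_j=[\Sigma_j,X]$, and let $b_j$ be twice the sum of $|x_a|$ over the strings acting on the qubit of $\Sigma_j$.
Then $\norm{D_j}\le b_j$, $\norm{[X,D_j]}\le Cb_j$, and $\sum_jb_j^2\le C$.
The operator $\Gamma=\sum_jD_j^*D_j$ has norm at most $C$.
Each $P_a$ anticommutes with some $\Sigma_j$, so Lemma~\ref{lem:faith} and orthogonality of Pauli strings give
\[
 \omega(\Gamma)\ge c\,2^{-n}\Tr\Gamma\ge c\sum_ax_a^2=c .
\]

Let $A_j$ be the average of $\Sigma_j(t)$ over a centered Gaussian $t$ of standard deviation $\theta\le1$.
Then $A_j(\pm i)$ is the integral of $\Sigma_j(t)$ against the same density shifted in the imaginary direction.
Define
\[
 Z_j=A_jD_j-D_jA_j(-i),\qquad Z=\sum_jZ_j .
\]
The KMS identity $\omega(FA)=\omega(A(i)F)$ gives, for every operator $F$,
\begin{equation}\label{eq:stein}
 \omega(Z^*F)=\sum_j\omega\bigl(D_j^*[A_j,F]\bigr).
\end{equation}
The Gaussian weights integrate $e^{v|t|}$, so \eqref{eq:LR} gives $\norm{[A_j,Z_l]}\le C_\theta b_le^{-\alpha\dist(j,l)}$.
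Taking $F=Z$ yields $\omega(Z^*Z)\le C_\theta$.

The derivative of $\Sigma_j(t)$ is the evolution of a bounded local operator.
Hence \eqref{eq:LR} also gives
\[
 \sum_jb_j\norm{[\Sigma_j(t)-\Sigma_j,X]}\le C|t|e^{v|t|},\qquad\text{and so}\qquad\sum_jb_j\norm{[A_j,X]-D_j}\le C\theta .
\]
Take $F=U_L$ in \eqref{eq:stein} and use \eqref{eq:dd}.
With $\bar p=p_s(L)/\omega_s(I)$, we obtain
\[
 \omega(Z^*U_L)=\omega\bigl(\Gamma\gamma'(X/L)\bigr)+O(\theta+1/L)=\omega(\Gamma)+O\bigl(\theta+1/L+\sqrt{\bar p}\bigr).
\]
Fix $\theta$ and $c_0$ small enough that the error is at most $\omega(\Gamma)/2$.
Cauchy--Schwarz gives $\omega(U_L^2)\ge c$.
The first claim follows from Lemma~\ref{lem:tail} and \eqref{eq:s4} with a large constant $w$.

This argument is unchanged if a scalar is added to $X$ while $H_s$ is kept fixed.
Apply it to $\bar X=X-\omega(X)I$ with $L>\max\{\norm{\bar X},1/c_0\}$.
Since $\psi''(s)=r^2\Tr\bar X\cR_s(\bar X)/\omega_s(I)$, the second claim follows.
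\end{proof}

\begin{proposition}\label{prop:low}
There is $c_1\in(0,1]$ such that every instance satisfies
\begin{gather}
 m-C\le\Tr\clip(X)\Delta\le\norm\Delta_1\le m+C,\label{eq:l1}\\
 \Tr\clip(X)(\sigma-\rho)\ge2-C/r^2,\label{eq:l2}\\
 \norm{\sigma-\rho}_1\ge c_1\min\{r,1\}.\label{eq:l3}
\end{gather}
\end{proposition}

\begin{proof}
To obtain \eqref{eq:l1}, integrate \eqref{eq:s1} and \eqref{eq:s2} with $Y=X$, and use $u\clip(u)\ge|u|-1$.

For \eqref{eq:l2}, let $\Pi=\mathbf 1_{X\ge-1}$, $p=\omega_0(\Pi)$, and $p'=\omega_1(\mathbf 1_{X\le1})$.
Then
\begin{equation}\label{eq:pp}
 \Tr\clip(X)(\sigma-\rho)\ge2-2p-2p'.
\end{equation}
Suppose $p>0$.
The state $\kappa=\xi_0\Pi\xi_0/p$ is at most $\rho/p$, so its relative entropy to $\rho$ is at most $\log(1/p)$.
By \eqref{eq:s1},
\[
 p\Tr\kappa X=\omega_0(X\Pi)+\Tr\bigl(\Pi\xi_0[X,\xi_0]\bigr)\ge-p-C\sqrt p .
\]
The Gibbs variational principle therefore gives
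\begin{equation}\label{eq:psi}
 \psi(s)\ge\log p+sr\Tr\kappa X\ge-C(1+r)/\sqrt p\qquad(0\le s\le1).
\end{equation}
Lemma~\ref{lem:var} gives $\psi(1/2)\le-cr^2$.
Thus $p\le C/r^2$ for $r\ge1$, and this bound is trivial for $r<1$.
Exchanging the states gives the same statements for $p'$, which proves \eqref{eq:l2}.

If $p,p'<1/4$, then \eqref{eq:l3} follows from \eqref{eq:pp}.
Otherwise $r\le C$, and \eqref{eq:psi} or its analogue for $p'$ gives $\omega_s(I)\ge c$ for all $s$.
We may also assume $\norm\Delta_1\le1$, so that $m\le C$.
For all sufficiently large constants $L$, Markov's inequality shows that Lemma~\ref{lem:var} applies to at least half of all $s$.
For the other $s$ we still have $\Tr U_L\cR_s(U_L)\ge0$.
Since $U_LV_L\ge0$, inequality \eqref{eq:s3} and Lemma~\ref{lem:tail} give
\[
 2L\norm\Delta_1\ge\Tr U_L\Delta=\int_0^1\bigl(\Tr U_L\cR_s(U_L)+\Tr U_L\cR_s(V_L)\bigr)ds\ge c-CL^{-1/4}.
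\]
A large constant $L$ gives $\norm\Delta_1\ge c$.
\end{proof}

\subsection{A Nearly Optimal Test for the Core}\label{sec:core}

In this subsection we fix $M\ge1$ and consider instances with $r,m\le M$.
Choose $s_*$ with $\omega_{s_*}(|X|)\le M$, and write $H_*=H_{s_*}$, $\tau=\rho_{s_*}$, and $\xi=\xi_{s_*}$.
Time evolution, the $X_j$, and $\norm\cdot_{(q)}$ now refer to $s_*$.
A quantity is \emph{bounded} if it has a bound that depends on $M$ and on the parameters already chosen, but not on the instance.

A \emph{word} is a product $W=\prod_le^{iu_lX(t_l)}$ with real $u_l,t_l$.
It is \emph{$q$-limited} if $\sum_l|u_l|\le q$ and all $|t_l|\le q$.
It has \emph{size} $q$ if it also has at most $q$ factors.
A \emph{mixture} of size $q$ is an integral of words of size $q$ against a complex measure of total variation at most $q$.
Sums, products, adjoints, and bounded time translates of mixtures of bounded size again have bounded size.
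An operator is \emph{approximable} if, for each accuracy, it is that close in operator norm to a mixture of bounded size.

Since $EW\xi=WE\xi+[E,W]\xi$, every $q$-limited word satisfies
\begin{equation}\label{eq:word}
 \norm{EW\xi}_2\le(1+q)\norm E_{(q)}.
\end{equation}

\begin{lemma}[Stability of words]\label{lem:stab}
Let $q\ge1$.
\begin{enumerate}
\item[(a)] Every word of size $q$ satisfies $\norm{(W(t)-W)\xi}_2\le C_q|t|$ for all real $t$.
\item[(b)] For $\eta>0$ there are $J$ and a map $y:[-q,q]^2\to\mathbb Q^{J+1}$ with finite range, independent of the instance, such that $y(-u,t)=-y(u,t)$ and the following holds.
If $\widetilde W$ is obtained from a word $W$ of size $q$ by replacing each $e^{iuX(t)}$ with $\exp(i\sum_jy_j(u,t)X_j)$, then $\norm{(\widetilde W-W)\xi}_2\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the factors one at a time, from left to right.
The operator to the left of the current factor is unitary, and the operator $W'$ to its right is a part of the original word.
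For Hermitian $E$, Duhamel's formula and \eqref{eq:word} give
\begin{equation}\label{eq:duh}
 \norm{(e^{i(uX(t)+E)}-e^{iuX(t)})W'\xi}_2\le(1+q)\norm E_{(q)}
\end{equation}
whenever $e^{iuX(t)}W'$ is $q$-limited.
For $|t|\le1$, part (a) follows by taking $E=u_l(X(t_l+t)-X(t_l))$ and using \eqref{eq:der}.
It is trivial for $|t|>1$.

For (b), first round $u$ toward zero to a point $u'$ of a rational grid, and put $\theta=u-u'$.
By $|e^{i\lambda}-1|^2\le2|\lambda|$, the choice of $s_*$, and Lemma~\ref{lem:comm}, the error is
\[
 \norm{(e^{i\theta X(t)}-I)W'\xi}_2\le\norm{(e^{i\theta X}-I)\xi}_2+|\theta|\norm{[X(t),W']}\le\sqrt{2M|\theta|}+C_q|\theta| .
\]
Next replace $u'X(t)$ by $u'(X+\sum_{j\ge1}c'_j(t)X_j)$, where $c'_j$ is the function $c_j$ of Lemma~\ref{lem:poly} rounded to a rational grid.
By that lemma, \eqref{eq:der}, and \eqref{eq:duh}, this error is also as small as desired.
\end{proof}

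Let $E_i$ be the eigenvalues of $H_*$.
An operator has \emph{bandwidth} $w$ if its $(i,j)$ entry in the eigenbasis vanishes whenever $|E_i-E_j|>w$.
Define the core of $\Delta$ by $\Delta_L=\int_0^1\cR_s(U_L)\,ds$.

\begin{lemma}\label{lem:G}
For $L\ge1$ and $\eta>0$ there is an approximable operator $G$, of bounded norm and bandwidth, such that $G\tau$ is Hermitian and $\norm{\Delta_L-G\tau}_1\le\eta$.
\end{lemma}

\begin{proof}
We make three successive approximations, each with trace-norm error at most $\eta/3$.

\smallskip\noindent\underline{\emph{(1) A common reference operator.}}
Put $\Omega_t=e^{itH_s}e^{-itH_*}$ and $a=(s-s_*)r$, so $|a|\le M$.
The map $\mathcal K:A\mapsto H_sA-AH_*$ is self-adjoint for the Hilbert--Schmidt inner product.
It satisfies $e^{\mathcal K/2}\xi=\xi_s$ and $e^{it\mathcal K}\xi=\Omega_t\xi$.
Its spectral measure $\nu_s$ at $\xi_s$ obeys
\[
 \int e^{-\lambda}\,d\nu_s=\norm\xi_2^2\le1,\qquad\int\lambda\,d\nu_s=a\,\omega_s(X).
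\]
Since $|\lambda|\le\lambda+2e^{-\lambda}$, we get $\int_0^1\nu_s(|\lambda|>R)\,ds\le(M^2+2)/R$.
Let $\zeta(\lambda)=\chi(\lambda/R)e^{\lambda/2}$ and $F_s=\int\widehat\zeta(t)\Omega_t\,dt$.
Then $F_s\xi=\chi(\mathcal K/R)\xi_s$, and hence
\[
 \int_0^1\norm{\rho_s-F_s\tau F_s^*}_1\,ds\le2\sqrt{(M^2+2)/R}.
\]
The operator $\Phi_s(U_L)$ in \eqref{eq:qbp} has norm at most $2L$.
In the present notation it equals $\int\widehat\varphi(t)\Omega_tU_L(t)\Omega_t^*\,dt$.
Choose $R$ large, expand $U_L(t)$ as a Fourier integral in $X(t)$, and truncate the integrals.
This approximates $\Delta_L$ by the Hermitian part of an integral of
\[
 \bigl(\Omega_te^{iuX(t)}\Omega_t^*\Omega_{t'}\xi\bigr)\bigl(\Omega_{t''}\xi\bigr)^*
\]
over bounded $s,t,u,t',t''$, against a measure of bounded total variation.

\smallskip\noindent\underline{\emph{(2) Words.}}
We have $\dot\Omega_t=ia\,\Omega_tX(t)$.
Let $\widetilde\Omega_t$ solve the same equation with $X(t)$ replaced by $X([t])$, where $[t]$ rounds toward zero on a mesh of width $\theta$.
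Then $\widetilde\Omega_t$ is a word, and it is $q$-limited for a bounded $q$ independent of $\theta$.
Also
\[
 \Omega_t-\widetilde\Omega_t=ia\int_0^t\Omega_u\bigl(X(u)-X([u])\bigr)\widetilde\Omega_u^*\widetilde\Omega_t\,du,\qquad
 \Omega_t^*-\widetilde\Omega_t^*=-\Omega_t^*(\Omega_t-\widetilde\Omega_t)\widetilde\Omega_t^* .
\]
Inside each pair of parentheses above, replace the operators $\Omega$ by $\widetilde\Omega$ from right to left.
By \eqref{eq:word} and \eqref{eq:der}, each replacement costs a bounded multiple of $\theta$ in Hilbert--Schmidt norm.
For small $\theta$ we obtain an approximation $\re\int W\tau W'^*\,d\nu$, where the words have bounded size and $\nu$ has bounded total variation.

\smallskip\noindent\underline{\emph{(3) Bandwidth.}}
Replace each word $W$ by $W^\circ=\int\widehat\chi(t)W(t/w)\,dt$.
This multiplies its entries by $\chi((E_i-E_j)/w)$.
By Lemma~\ref{lem:stab}(a), $\norm{(W^\circ-W)\xi}_2$ is at most a bounded multiple of $1/w$.
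For large $w$, set
\[
 G=\Bigl(\re\int W^\circ\tau(W'^\circ)^*\,d\nu\Bigr)\tau^{-1}.
\]
This operator has bandwidth $4w$.
The operator $\tau(W^\circ)^*\tau^{-1}$ is obtained from $W^*$ by the smooth compactly supported multiplier $e^\lambda\chi(\lambda/w)$.
It is therefore an integral of $W^*(t)$ against a fixed Schwartz function.
Thus $G$ has bounded norm, and truncating the time integrals shows that it is approximable.
\end{proof}

\begin{lemma}\label{lem:window}
Let $G$ be as in Lemma~\ref{lem:G}.
There is a test $S_1$ with $\Tr S_1G\tau\ge\norm{G\tau}_1-6\eta$ that is a polynomial in the operators $\exp(i\sum_{j\le J}y_jX_j)$.
Its degree and coefficients are bounded, and $y$ ranges over a finite rational set independent of the instance.
\end{lemma}

\begin{proof}
Let $\Theta\ge1$ and $w\ge1$ bound the norm and bandwidth of $G$.
Take $\eta\le1$ and $\Lambda=8\Theta w/\eta$.
Choose a smooth $\Lambda$-periodic function $a:\mathbb R\to[0,1]$ that vanishes within distance $w$ of $\Lambda\mathbb Z$ and equals $1$ at distance at least $2w$.
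Let $b$ be the smooth periodic function with $b(u)=a(u)e^{u-\Lambda}$ on $[0,\Lambda)$.
For an offset $\theta\in[0,\Lambda)$, put
\[
 a_\theta=a(H_*-\theta),\qquad T_\theta=a_\theta G\tau a_\theta,\qquad N_\theta=a_\theta G\,b(H_*-\theta).
\]
Since $G\tau$ is Hermitian,
\[
 \norm{G\tau-T_\theta}_1\le2\norm{G\tau(I-a_\theta)}_1\le2\Theta\Tr\tau(I-a_\theta).
\]
The average of the right side over $\theta$ is at most $\eta$.

Let $\Pi_j$ be the spectral projector of $H_*$ for $[\theta+j\Lambda,\theta+(j+1)\Lambda)$.
By the bandwidth condition, $T_\theta$ and $N_\theta$ commute with every $\Pi_j$.
On the $j$th block, $T_\theta=e^{\theta+(j+1)\Lambda}N_\theta$.
In particular $N_\theta$ is Hermitian, and $\norm{N_\theta}\le\Theta$.
Choose a real polynomial $\pi$ with $|\pi(u)|\le1$ and $u\pi(u)\ge|u|-\eta e^{-\Lambda}$ on $[-\Theta,\Theta]$.
Then
\[
 \Tr\pi(N_\theta)T_\theta\ge\norm{T_\theta}_1-\eta\sum_je^{\theta+j\Lambda}\Tr\Pi_j\ge\norm{T_\theta}_1-\eta .
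\]
Consequently the test
\[
 S_0=\frac1\Lambda\int_0^\Lambda a_\theta\,\pi(N_\theta)\,a_\theta\,d\theta
\]
satisfies $\Tr S_0G\tau\ge\norm{G\tau}_1-2\eta$.

Expand $a$ and $b$ in their absolutely convergent Fourier series.
The integrand becomes a series of terms
\[
 e^{it_0(H_*-\theta)}Ge^{it_1(H_*-\theta)}\cdots Ge^{it_l(H_*-\theta)}
\]
with $l\le\deg\pi$.
Only the terms with $t_0+\dots+t_l=0$ survive the average.
Such a term equals $G(t_0)G(t_0+t_1)\cdots G(t_0+\dots+t_{l-1})$.
Hence $S_0$ is approximable.

Put $\eta'=\eta/\Theta$, and choose a mixture $A$ of bounded size $q$ with $\norm{A-S_0}\le\eta'$.
Symmetrize its measure under taking adjoints, so that $A$ is Hermitian.
Choose a real polynomial $\pi'$ with $|\pi'|\le1$ and $|\pi'-\clip|\le\eta'$ on $[-q,q]$.
Then $\norm{\pi'(A)-S_0}\le3\eta'$, and $\pi'(A)$ is a mixture of bounded size.

Apply the replacement in Lemma~\ref{lem:stab}(b) to the words of $\pi'(A)$.
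It acts factor by factor and respects adjoints.
The result is therefore $S_1=\pi'(\widetilde A)$, where $\widetilde A$ is Hermitian and has norm at most $q$.
So $S_1$ is a test of the stated form, and we can ensure $\norm{(S_1-\pi'(A))\xi}_2\le\eta'$.
Finally, $G\tau=\tau G^*$ gives
\[
 |\Tr(S_1-S_0)G\tau|\le\Theta\norm{(S_1-S_0)\xi}_2\le4\eta.\qedhere
\]
\end{proof}

\subsection{Combining the Core and the Tail}\label{sec:list}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By \eqref{eq:l1} and \eqref{eq:l2}, there is $M=M(\varepsilon)\ge1$ such that $\clip(X)$ achieves a $1-\varepsilon/2$ fraction of $\norm{\sigma-\rho}_1$ whenever $m>M$ or $r>M$.

Suppose instead that $r,m\le M$.
Then $\norm\Delta_1\ge c_1/M$ by \eqref{eq:l3}.
Set $\eta=c_1\varepsilon/(50M)$, and let $\Theta(L)$ bound $\norm G$ in Lemma~\ref{lem:G}.
By Lemma~\ref{lem:tail}, we can fix $L_0$ so that $\int\sqrt{\cE_s(V_L)}\,ds\le\eta$ for all $L\ge L_0$.
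Define
\[
 L_{j+1}=\max\{2L_j,\ 2M\Theta(L_j)^2/\eta^2\},\qquad\ell(L)=\int_0^1\omega_s(|V_L|)\,ds .
\]
The numbers $\ell(L_j)$ are nonincreasing and lie in $[0,M]$.
Thus, for some $j\le M/\eta$, the levels $L=L_j$ and $L'=L_{j+1}$ satisfy $\ell(L)-\ell(L')\le\eta$.
Take $G$ and $S_1$ for this $L$, and define
\[
 \phi=\chi(2X/L'),\qquad S=\operatorname{sgn}(X)(I-\phi^2)+\phi S_1\phi .
\]
This is a test because $-\phi^2\le\phi S_1\phi\le\phi^2$.

Let $T=\int_0^1\cR_s(V_{L'})\,ds$.
We have $|V_L-V_{L'}|=|V_L|-|V_{L'}|$, so \eqref{eq:s2} and Lemma~\ref{lem:G} give
\begin{equation}\label{eq:dec}
 \norm{\Delta-G\tau-T}_1\le\eta+\bigl(\ell(L)-\ell(L')\bigr)+4\eta\le6\eta .
\end{equation}
Since $SV_{L'}=|V_{L'}|$, inequalities \eqref{eq:s1} and \eqref{eq:s2} give
\[
 \Tr ST\ge\ell(L')-\eta\ge\norm T_1-3\eta .
\]
Let $\Pi=\mathbf 1_{|X|>L'/2}$.
Then $(I-\Pi)(S-S_1)(I-\Pi)=0$, and
\[
 \norm{G\tau\Pi}_1=\norm{\Pi G\tau}_1\le\Theta(L)\norm{\Pi\xi}_2\le\Theta(L)\sqrt{2M/L'}\le\eta .
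\]
Hence $\Tr SG\tau\ge\Tr S_1G\tau-4\eta\ge\norm{G\tau}_1-10\eta$.
Together with \eqref{eq:dec}, these bounds give
\[
 \Tr S\Delta\ge\norm\Delta_1-25\eta\ge(1-\varepsilon/2)\norm\Delta_1 .
\]

It remains to make the list finite.
Only finitely many levels $L'$ can occur.
The scalar functions of $X$ used above, including $\clip$, are continuous on $[-\infty,\infty]$.
By the Weierstrass theorem they are uniform limits of polynomials in $g$.
Approximate them in this way and round the bounded coefficients of $S_1$ to a rational grid.
After taking Hermitian parts, we obtain a finite list of expressions, one of which is within $\varepsilon/6$ of the chosen test in operator norm.

Every letter has norm at most $2$, so these expressions have a common norm bound $q$ on all Hermitian arguments.
Compose each with a rational polynomial that is bounded by $1$ and within $\varepsilon/6$ of $\clip$ on $[-q,q]$.
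All resulting expressions are tests, and one is within $\varepsilon/2$ of the chosen test.
\end{proof}

\subsection{Evaluating a Test from Pauli Samples}

\begin{lemma}\label{lem:est}
Fix an expression and $\varepsilon>0$.
For any instance, any $s\in[0,1]$, and any real value of $\mu$, let $S$ be its value at $(X_0,\dots,X_J)$ and put $F(z)=\Tr(S\widehat z)$.
Then $|F(z)|$ is bounded by a constant that depends only on the expression and on $k,d,\beta$.
A number $\widetilde F(z)$ within $\varepsilon$ of $F(z)$ can be computed deterministically with $O(n)$ arithmetic operations and $O(1)$ scalar evaluations of $e^{iu}$, $g$, and their derivatives.
\end{lemma}

\begin{proof}
In this proof constants may depend on the expression.
Write $\langle A\rangle=\Tr(A\widehat z)$.
This functional is real on Hermitian operators and factorizes over disjoint supports.
If $A$ acts on $l$ qubits, then $|\langle A\rangle|\le3^l\norm A$.

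It suffices to treat a product $g_1(Y_1)\cdots g_q(Y_q)$, where each $g_i$ is $g$ or $u\mapsto e^{iu}$, and each $Y_i$ is a fixed real combination of the $X_j$.
We can write
\[
 Y_i=\langle Y_i\rangle I+\bar Y_i,\qquad\bar Y_i=\sum_ax_aO_{i,a},\qquad\langle O_{i,a}\rangle=0,\qquad\norm{O_{i,a}}\le C,
\]
where $O_{i,a}$ acts on the set $N_a$ of qubits within distance $J$ of $P_a$.
Expand each $g_i$ about the real number $\langle Y_i\rangle$:
\begin{equation}\label{eq:taylor}
 \langle g_1(Y_1)\cdots g_q(Y_q)\rangle=\sum_{j_1,\dots,j_q\ge0}\ \prod_i\frac{g_i^{(j_i)}(\langle Y_i\rangle)}{j_i!}\ \bigl\langle\bar Y_1^{j_1}\cdots\bar Y_q^{j_q}\bigr\rangle .
\end{equation}
A moment of total degree $j$ is a sum over sequences $(a_1,\dots,a_j)$.
Join two positions when their sets $N_a$ intersect.
A sequence with an isolated position contributes zero.
Let $\Xi_j$ be the sum of $\prod_l|x_{a_l}|$ over the other sequences.
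The terms of degree $j$ in \eqref{eq:taylor} have total modulus at most $C^{j+1}\Xi_j/j!$.

A graph without isolated vertices has a spanning forest of stars, each with at least one leaf.
Put $w_a=\sum_{b:N_a\cap N_b\ne\emptyset}|x_b|$, so that $|x_a|\le w_a$ and $\norm w_2\le C$.
The total weight of a star with $l\ge1$ leaves is at most $\sum_aw_a^{l+1}\le C^{l+1}$.
The exponential formula for labelled structures gives, for every $\lambda>0$,
\[
 \sum_{j\ge0}\frac{\lambda^j\Xi_j}{j!}\le\exp\Bigl(\sum_{l\ge1}\frac{(C\lambda)^{l+1}}{l!}\Bigr)<\infty .
\]
Hence the terms of degree $j$ have total modulus at most $C2^{-j}$.
This bounds $F$ and allows us to truncate \eqref{eq:taylor} at a constant degree.

Compute each remaining moment from its cumulants, keeping the order of the operators within each block of a partition.
Cumulants are multilinear and vanish when their arguments split into two groups with disjoint supports.
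Only connected sequences therefore contribute.
There are $O(n)$ of these, and each involves a constant number of qubits.
\end{proof}

\subsection{Overall Guarantee of the Algorithm}

\begin{theorem}\label{thm:main}
Fix $k,d,\beta$.
There are a computable function $f$ and a classical algorithm with the following guarantee.
Given $H$, $K$, $\varepsilon\in(0,1)$, and $f(\varepsilon)n^2\log(2n)$ independent Pauli samples of each of $\rho$ and $\sigma$, it runs in time $f(\varepsilon)\poly(n,B)$.
With probability at least $0.9$, its output satisfies
\[
 |\widehat D-\D(\rho,\sigma)|\le\varepsilon\,\D(\rho,\sigma).
\]
\end{theorem}

\begin{proof}
We prove the bound with an absolute multiple of $\varepsilon$, which suffices.
The function $f$ may grow from line to line.

\smallskip\noindent\underline{\textit{Step 1: zero detection.}}
By \eqref{eq:l3}, the states are equal exactly when $h=h'$.

\smallskip\noindent\underline{\textit{Step 2: candidate tests.}}
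Every expression is Lipschitz in its arguments in operator norm, and $\norm{\partial_sX_j}\le C_j\sqrt n$.
Thus a grid with $f(\varepsilon)n$ points gives a candidate within $\varepsilon$ of the test in Theorem~\ref{thm:list}.
Every candidate is a test, including those with an incorrect value of $\mu$.

For a candidate $S$, take the real part of $\widetilde F$ from Lemma~\ref{lem:est} and put $\widetilde S=\sum_z\widetilde F(z)M_z$.
By \eqref{eq:shadow}, $\norm{\widetilde S-S}\le\varepsilon$.
Therefore
\begin{equation}\label{eq:max}
 (1-3\varepsilon)\norm{\sigma-\rho}_1\le\max_S\Tr\widetilde S(\sigma-\rho)\le(1+\varepsilon)\norm{\sigma-\rho}_1 .
\end{equation}

\noindent\underline{\textit{Step 3: biases.}}
Let $\eta=c_1\varepsilon$.
By \eqref{eq:l3}, it suffices to estimate every bias in \eqref{eq:max} within $O(\eta\min\{r,1\})$.

Suppose $r>\eta/(dn)$.
Each bias is the difference between the means of the bounded function $\widetilde F$ under the two sample distributions.
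Hoeffding's inequality and a union bound show that $f(\varepsilon)n^2\log(2n)$ samples suffice.

Suppose $r\le\eta/(dn)$.
Duhamel's formula and H\"older's inequality give $\norm{\partial_s\cR_s(X)}_1\le r\norm X^2\le4dnr$.
Hence $\norm{\Delta-\cR_0(X)}_1\le2\eta$.
Now use the time evolution at $s=0$.
We have
\[
 \Phi_0(X)=X+\int\widehat\varphi(t)\bigl(X(t)-X\bigr)dt,\qquad\norm{(X(t)-X)\xi_0}_2\le C|t| .
\]
Truncating the integral and applying Lemma~\ref{lem:poly} gives fixed rational numbers $y_1,\dots,y_{J'}$ such that $Y=X+\sum_jy_jX_j$ satisfies $\norm{(\Phi_0(X)-Y)\xi_0}_2\le\eta$.
By \eqref{eq:qbp}, $\norm{\Delta-\re(Y\rho)}_1\le3\eta$.
Taking the trace gives $|\omega_0(Y)|\le3\eta$.

The operator $Y'=Y-\mu I$ is known to the algorithm.
It has the form $\sum_ax_aO_a$, where the norms and support sizes of the $O_a$ are at most $f(\varepsilon)$.
We conclude that
\begin{equation}\label{eq:cov}
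 \Tr\widetilde S(\sigma-\rho)=r\Bigl(\re\omega_0(\widetilde SY')-\omega_0(\widetilde S)\,\omega_0(Y')+O(\eta)\Bigr).
\end{equation}
If $O$ acts on a set $N$ of qubits, then applying \eqref{eq:shadow} on $N$ shows that $\omega_0(\widetilde SO)$ is the mean of
\[
 \sum_{z'_N}\widetilde F(z'_N,z_{N^c})\Tr\bigl(M_{z'_N}O\,\widehat{z_N}\bigr)
\]
over Pauli samples $z$ of $\rho$.
So $\omega_0(\widetilde SY')$ and $\omega_0(Y')$ are means of computable functions bounded by $f(\varepsilon)\sqrt n$.
Estimate these within $\eta$, and estimate $\omega_0(\widetilde S)$ within $\eta/(f(\varepsilon)\sqrt n)$.
This takes $f(\varepsilon)n\log(2n)$ samples for all candidates together.

\smallskip\noindent\underline{\textit{Step 4: assembly.}}
The accuracy now follows from \eqref{eq:max}.
Apart from $r$ and the input entries, all numbers that occur have modulus at most $f(\varepsilon)\poly(n)$ and enter formulas of bounded depth.
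Working with $f(\varepsilon)(B+\log(2n))$ bits makes the rounding errors negligible.
The total time is $f(\varepsilon)\poly(n,B)$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{theorem}[Classical approximation schemes]
For fixed $k,d$ there is $\beta_0>0$ with the following property.
Suppose that each of $H$ and $K$ is presented as a member of one of these classes:
\begin{enumerate}
\item[(a)] Hamiltonians whose coefficients have modulus at most $\beta_0$;
\item[(b)] Hamiltonians of fixed interaction range on a chain, for any fixed $\beta$;
\item[(c)] ferromagnets $\sum_{uv}J_{uv}A_uA_v$ on a bounded-degree graph, where $0\le J_{uv}\le\beta$ and each $A_u$ is a spin observable along an arbitrary rational unit vector.
\end{enumerate}
Then a classical randomized algorithm approximates $\D(\rho,\sigma)$ within a factor $1\pm\varepsilon$, with probability at least $2/3$, in time $f(\varepsilon)\poly(n,B)$.
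\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to generate a Pauli sample within total variation distance $\eta$ in time $\poly(n,B,1/\eta)$.
We then take $\eta$ to be a small constant divided by the number of samples.

In case (a), Bakshi, Liu, Moitra, and Tang \cite{BLMT} give a classical algorithm with this running time that outputs a random product state whose mean is within $\eta$ of the Gibbs state in trace norm.
Measurements of a product state are easy to simulate.

In case (b), Kuwahara, Alhambra, and Anshu \cite{KAA} compute within this time a matrix product operator that is $\eta$-close to the Gibbs state in trace norm.
Contracting it gives the distribution of the first $j$ outcomes, for each $j$, with $\ell_1$ error at most $\eta$.
Sampling one qubit at a time, with negative estimates set to zero, has total error $O(n\eta)$.

In case (c), the Gibbs state is a mixture of product states with the weights of a classical ferromagnetic Ising model.
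These can be sampled within this time at every temperature \cite{JS,RW}.
\end{proof}

In case (c) the two Hamiltonians may use different axes.
This gives noncommuting examples at and below the critical temperature.

\begin{theorem}[No data hiding]
Let $p_\rho$ and $p_\sigma$ be the distributions of Pauli samples of the two states.
For every $k,d,\beta$ there is $c>0$ such that all instances satisfy
\[
 c\,\D(\rho,\sigma)\le\TV(p_\rho,p_\sigma)\le\D(\rho,\sigma).
\]
\end{theorem}

\begin{proof}
The upper bound is data processing.
For the lower bound, take $S$ from Theorem~\ref{thm:list} with $\varepsilon=1/2$.
Lemma~\ref{lem:est} gives $|F|\le C$.
By \eqref{eq:shadow},
\[
 \D(\rho,\sigma)\le\Tr S(\sigma-\rho)=\sum_zF(z)\bigl(p_\sigma(z)-p_\rho(z)\bigr)\le2C\,\TV(p_\rho,p_\sigma).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:end}

For bounded-degree Hamiltonians at any fixed temperature, relative approximation of the trace distance reduces to sampling single-qubit measurements.
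The reason is that a nearly optimal collective measurement depends only on the difference of the Hamiltonians and boundedly many of its time derivatives.
We have not determined the best dependence on $\varepsilon$.
It would also be useful to treat temperatures that decrease with $n$ and interactions of unbounded degree.

\appendix
\section{Deferred Proofs from Section~\ref{sec:pre}}\label{app}

We work in an eigenbasis of $H_s$, with eigenvalues $E_i$, and put $p_i=e^{E_i}$.

\subsection{Proof of Lemma~\ref{lem:sum}}

Let $\nu_Y$ be the measure that gives mass $\frac12(p_i+p_j)|Y_{ij}|^2$ to the point $E_i-E_j$, for each pair $(i,j)$.
Direct computation gives
\begin{gather*}
 \omega_s(Y^2)=\int d\nu_Y,\qquad\Tr Y\cR_s(Y)=\int\varphi\,d\nu_Y,\\
 \cE_s(Y)=\sum_{i,j}(p_i-p_j)(E_i-E_j)|Y_{ij}|^2=\int2\lambda\tanh(\lambda/2)\,d\nu_Y .
\end{gather*}
Thus $\cE_s$ is a nonnegative quadratic form.
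The first bound in \eqref{eq:s1} follows from $(\sqrt p-\sqrt{p'})^2\le(p-p')\log(p/p')$.
The inequality $\tanh u\ge u/(1+u^2)$ for $u\ge0$ gives
\[
 0\le1-\varphi(\lambda)\le\min\{1,\,2\lambda\tanh(\lambda/2)\}.
\]
Hence $\norm{(\Phi_s(Y)-Y)\xi_s}_2^2=\int(1-\varphi)^2\,d\nu_Y\le\cE_s(Y)$, which proves the second bound in \eqref{eq:s1}.
Cauchy--Schwarz for the quadratic form $\int(1-\varphi)\,d\nu_Y$ gives \eqref{eq:s3}.

For \eqref{eq:s2}, combine \eqref{eq:s1} with
\[
 Y\rho_s=\xi_sY\xi_s+[Y,\xi_s]\xi_s,\qquad\norm{\xi_sY\xi_s}_1\le\omega_s(|Y|).
\]
Finally, $\nu_Y(|\lambda|>w)\le\cE_s(Y)/w$ for $w\ge2$, and $\varphi$ is positive and decreasing in $|\lambda|$.
This proves \eqref{eq:s4}.\qed

\subsection{Proof of Lemma~\ref{lem:comm}}

The operator $Q$ is a sum of nested commutators $[P_a,[P_b,P_{b'}]]$, with coefficients of modulus at most $\beta|x_ax_b|$.
Only triples with connected support contribute.
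So $Q$ is a combination of Pauli strings of weight at most $3k$ whose coefficients have total modulus at most $C\norm x_2^2=C$.
Since $|x_a|\le1$, both bounds on $Q$ follow.

By induction, the $j$-fold commutator of $H_s$ with $P_a$ is a combination of Pauli strings of weight at most $k(j+1)$, supported within distance $j$ of $P_a$.
Its coefficients have total modulus at most $(2\beta kd)^jj!$.
Therefore \eqref{eq:LR} gives
\[
 \norm{[X_j(t),X_l]}\le C^{j+l+1}j!\,l!\,e^{v|t|}\sum_{a,b}|x_a||x_b|e^{-\alpha\dist(P_a,P_b)},
\]
and the last sum is at most $C$.

For $j\ge1$ we have $\lambda^{2j}\le C(1+\lambda^{2j})\lambda\tanh(\lambda/2)$.
Also $d\nu_{X_j}=\lambda^{2j}d\nu_X$.
Consequently
\[
 \norm{X_j(t)\xi_s}_2^2=\int\lambda^{2j}\,d\nu_X\le C\bigl(\cE_s(X)+\cE_s(X_j)\bigr)\le C\bigl(1+\norm{[X_j,X_{j+1}]}\bigr)\le C^{2j}(j!)^2 .
\]
This is the last claim.\qed

\subsection{Proof of Lemma~\ref{lem:poly}}

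We have $\dot X(t+iy)=\sum_{j\ge0}(iy)^jX_{j+1}(t)/j!$.
By \eqref{eq:der}, $\norm{X(z)-X}_{(q)}\le C_q$ on the rectangle $|\operatorname{Re}z|<2q$, $|\operatorname{Im}z|<c$.
Let $\varrho$ map the unit disc conformally onto this rectangle, with $\varrho(0)=0$ and $\varrho'(0)>0$.
By symmetry its Taylor coefficients are real.
Moreover, $\varrho^{-1}([-q,q])$ is a real interval $[-\vartheta,\vartheta]$ with $\vartheta<1$.

The $l$th Taylor coefficient of $X(\varrho(\zeta))-X$ is a fixed real combination of $X_1,\dots,X_l$.
By Cauchy's estimate its seminorm is at most $C_q$.
Truncating the series after degree $J$ at $\zeta=\varrho^{-1}(t)$ leaves an error of at most $C_q\vartheta^{J+1}/(1-\vartheta)$.\qed

\subsection{Proof of Lemma~\ref{lem:faith}}

We use the standard energy--entropy balance argument.
Normalize $\rho_s$, and write $\omega$ for its expectation.
Let $|u\rangle$ be a top eigenvector of the marginal, let $|u'\rangle$ be any unit vector on the same qubits, and put $A=|u'\rangle\langle u|$.
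Consider the measure with mass $|A_{ij}|^2p_j$ at $E_i-E_j$.
Its total mass is $\omega(A^*A)\ge2^{-kd}$, and its first moment is $\omega(A^*[H_s,A])\ge-C$.
The integral of $e^\lambda$ against it is $\omega(AA^*)$.
Jensen's inequality gives
\[
 \omega(\proj{u'})=\omega(AA^*)\ge2^{-kd}\exp(-C2^{kd}).
\]
Since $u'$ was arbitrary, the marginal is at least $cI$.\qed

\end{document}
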